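\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16.5cm,textheight=23cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uz}{\underline{z}}
\newcommand{\up}{\underline{p}}
\newcommand{\Wh}{\Psi^{\gl_{\ell+1}}_{\uz}}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf On the specialized $q$-deformed $\gl_{\ell+1}$-Whittaker function\\ as a character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{}
\begin{abstract}
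\noindent {\bf Abstract}. A short proof is given of the theorem of Gerasimov, Lebedev and Oblezin identifying a specialized $q$-deformed $\gl_{\ell+1}$-Whittaker function with the $d\to\infty$ limit of characters of spaces of sections of line bundles on the quasi-map spaces $\QM_d(\IP^\ell)$. One shift of variables computes the character at finite $d$. The answer is the Gelfand-Zetlin sum for the Whittaker function with additional factors $1-q^{d+s}$, and these tend to one. The proof needs no contour integrals, infinite products or $q$-series identities.
\end{abstract}

\section*{Introduction}

In \cite{GLO1} Gerasimov, Lebedev and Oblezin wrote the class one eigenfunction of the $q$-deformed $\gl_{\ell+1}$-Toda chain as a finite sum over Gelfand-Zetlin patterns. In \cite{GLO2} they found a geometric meaning for its values $\Wh(n,k)$ at the lattice points $(n+k,k,\ldots,k)$. Let $A^{(d)}_{n,k}(\uz,q)$ be the character of $\IC^*\times GL_{\ell+1}$ on the sections of $\CO(n)\otimes\det^k$ over the space of degree $d$ quasi-maps $\IP^1\to\IP^\ell$. The main result of \cite{GLO2}, Theorem 3.1 there, states that
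$$
\Wh(n,k)\,=\,\lim_{d\to\infty}A^{(d)}_{n,k}(\uz,q)\,=\,
\Tr_{\CV_{n,k,\infty}}q^{L_0}e^{\sum\lambda_iH_i},
$$
where $\CV_{n,k,\infty}$ is a space of degree $n$ polynomials in infinitely many variables.

The proof in \cite{GLO2} brings both sides to a contour integral of a product of $q$-Gamma functions. For the Whittaker function this requires Euler's series expansion of an infinite product. For the character one forms a generating function over all $n$, extracts a coefficient by a residue, and lets $d\to\infty$ under the integral. Later Braverman and Finkelberg \cite{BF} treated all dominant weights of simply laced groups, using results on the singularities of quasi-map spaces. In type $A$, Feigin and Makedonskyi \cite{FM} constructed monomial bases of the corresponding coordinate rings from semi-infinite Pl\"ucker relations. These results are more general and their proofs are much longer.

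The aim of this note is to prove the theorem of \cite{GLO2} by comparing two finite sums. We keep $n$ and $d$ fixed and look at one weight at a time. Shifting the coefficients of one component of a quasi-map by one place gives a first order recursion for the weight multiplicities. Its solution shows that each term of $A^{(d)}_{n,k}$ is the corresponding term of $\Wh(n,k)$ multiplied by $n$ factors of the form $1-q^{d+s}$. Thus the only limit to be computed is $q^d\to0$. The same formula gives absolute convergence of the trace and the leading term of the error.

The original argument is already elementary, and our simplification consists in removing steps from it. The two computations that remain are not new. The reduction of the Gelfand-Zetlin sum (Lemma \ref{collapse}) appears in the proof of Theorem 1.2 of \cite{GLO2}. The shift is a form of the classical recursive argument for Gaussian polynomials, see \cite[Chapter 3]{A}. The closest work on the side of characters is that of Bouwknegt \cite[(3.9), (3.21), (4.3)]{B}. He computes multigraded Hilbert series of rings in the same variables by ordering the factors of monomials and quoting generating functions for partitions. Proposition \ref{finite} is implicit there, although Whittaker functions are not considered. We prove both computations in full and use no result of these papers.

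Section 1 defines the Whittaker function and evaluates its specialization. Section 2 computes the character at finite $d$. The theorem is stated and proved in Section 3.

\section{Specialized $q$-deformed Whittaker function}

Throughout, $\ell\geq1$, $0<|q|<1$, and $\uz=(z_1,\ldots,z_{\ell+1})$ with $z_i=e^{\lambda_i}\in\IC^*$. We put $(r)_q!=\prod_{s=1}^r(1-q^s)$, and empty products equal one. The letter $\nu$ denotes an element of $\IZ_{\geq0}^{\ell+1}$, and $|\nu|=\nu_1+\ldots+\nu_{\ell+1}$.

A Gelfand-Zetlin pattern is an array of integer rows $\up_j=(p_{j,1},\ldots,p_{j,j})$, $1\leq j\leq\ell+1$, such that $p_{j+1,i}\geq p_{j,i}\geq p_{j+1,i+1}$. Write $|\up_j|$ for the sum of the $j$-th row, with $|\up_0|=0$. The class one $q$-deformed Whittaker function of \cite{GLO1}, \cite[Theorem 1.1]{GLO2} is defined by
\begin{equation}\label{GZ}
\Wh(\up_{\ell+1})\,=\,\sum\ \prod_{j=1}^{\ell+1}z_j^{|\up_j|-|\up_{j-1}|}\
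\prod_{j=1}^{\ell}
\frac{\prod_{i=1}^{j-1}(p_{j,i}-p_{j,i+1})_q!}
{\prod_{i=1}^{j}(p_{j+1,i}-p_{j,i})_q!\,(p_{j,i}-p_{j+1,i+1})_q!}\,,
\end{equation}
where the sum runs over the patterns with top row $\up_{\ell+1}$. It is zero unless this row is non-increasing. The Toda equations satisfied by \eqref{GZ} will not be needed. For $n,k\in\IZ$ set
$$
\Wh(n,k)\,=\,\Wh(n+k,k,\ldots,k).
$$
For $\ell=1$ these are all the values of \eqref{GZ}.

\begin{lem}\label{collapse}
For $n\geq0$ one has
\begin{equation}\label{Psi}
\Wh(n,k)\,=\,\sum_{|\nu|=n}\ \prod_{i=1}^{\ell+1}\Big(z_i^{k+\nu_i}\prod_{s=1}^{\nu_i}\frac{1}{1-q^s}\Big).
\end{equation}
\end{lem}

\noindent{\it Proof}: By interlacing, the patterns with top row $(n+k,k,\ldots,k)$ are exactly those with rows
$$
\up_j=(k+m_j,k,\ldots,k),\qquad 0\leq m_1\leq\ldots\leq m_{\ell+1}=n.
$$
They correspond bijectively to the $\nu$ with $|\nu|=n$ through $\nu_j=m_j-m_{j-1}$, where $m_0=0$. The exponent of $z_j$ in \eqref{GZ} is $k+\nu_j$. The $j$-th fraction has denominator $(\nu_{j+1})_q!\,(m_j)_q!$, and its numerator is $(m_j)_q!$ for $j\geq2$ and $1$ for $j=1$. Since $m_1=\nu_1$, the product of the fractions is $1/\prod_{i=1}^{\ell+1}(\nu_i)_q!$. $\Box$

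\section{Counting sections at finite degree}

\subsection{Line bundles on quasi-map spaces}

A degree $d$ quasi-map $\IP^1\to\IP^\ell$ is a non-zero collection of binary forms
$$
a_i(y)=\sum_{m=0}^d a_{i,m}\,y_1^m y_2^{d-m},\qquad i=1,\ldots,\ell+1,
$$
taken up to a common scalar. So $\QM_d(\IP^\ell)$ is the projective space with homogeneous coordinates $a_{i,m}$. The sections of $\CO(n)$ are the homogeneous polynomials of degree $n$ in these coordinates, and there are no non-zero sections for $n<0$. Let $\CL_k$ be the one-dimensional $GL_{\ell+1}$-module $\det^k$, and put
$$
\CV_{n,k,d}=H^0(\QM_d(\IP^\ell),\CO(n))\otimes\CL_k,\qquad
A^{(d)}_{n,k}(\uz,q)=\Tr_{\CV_{n,k,d}}q^{L_0}e^{\sum\lambda_iH_i}.
$$
Here $L_0$ generates the Lie algebra of $\IC^*$, and $H_1,\ldots,H_{\ell+1}$ are the diagonal matrix units of $\gl_{\ell+1}$. In the conventions of \cite{GLO2}, the element $q^{L_0}e^{\sum\lambda_iH_i}$ multiplies $a_{i,m}$ by $z_iq^m$ and acts on $\CL_k$ by $\prod_i z_i^k$.

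Monomials therefore form an eigenbasis. We say that a monomial $M$ has {\it type} $\nu$ if, for every $i$, exactly $\nu_i$ of its factors have first index $i$. Let $w(M)$ be the sum of the second indices of its factors. In both definitions factors are counted with multiplicity. The eigenvalue on a monomial $M$ of type $\nu$ is
\begin{equation}\label{eig}
q^{w(M)}\prod_{i=1}^{\ell+1}z_i^{k+\nu_i}.
\end{equation}

\subsection{Character of the space of sections}

\begin{prop}\label{finite}
For $n,d\geq0$ one has
\begin{equation}\label{Ad}
A^{(d)}_{n,k}(\uz,q)\,=\,\sum_{|\nu|=n}\ \prod_{i=1}^{\ell+1}\Big(z_i^{k+\nu_i}\prod_{s=1}^{\nu_i}\frac{1-q^{d+s}}{1-q^s}\Big).
\end{equation}
\end{prop}

\noindent{\it Proof}: Let $c_\nu$ be the finite sum of $q^{w(M)}$ over the monomials of type $\nu$. By \eqref{eig}, we have $A^{(d)}_{n,k}=\sum_{|\nu|=n}c_\nu\prod_iz_i^{k+\nu_i}$.

Fix $i$ with $\nu_i>0$, and let $\nu'$ be $\nu$ with $\nu_i$ lowered by one. The monomials of type $\nu$ divisible by $a_{i,m}$ are the products of $a_{i,m}$ with the monomials of type $\nu'$, so they contribute $q^mc_{\nu'}$ to $c_\nu$. Now apply the shift $a_{i,m}\mapsto a_{i,m+1}$, $0\leq m<d$, for this $i$ only. It maps the monomials of type $\nu$ not divisible by $a_{i,d}$ bijectively onto those not divisible by $a_{i,0}$, and it raises $w$ by $\nu_i$. Hence
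$$
q^{\nu_i}\,(c_\nu-q^dc_{\nu'})\,=\,c_\nu-c_{\nu'},
\qquad\mbox{that is,}\qquad
c_\nu\,=\,\frac{1-q^{d+\nu_i}}{1-q^{\nu_i}}\,c_{\nu'}.
$$
Since $c_0=1$, induction on $|\nu|$ gives \eqref{Ad}. $\Box$

\section{Limit $d\to\infty$ and $q$-Whittaker function}

Let $\CV_{n,k,\infty}$ be the space of homogeneous polynomials of degree $n$ in the variables $a_{i,m}$, $1\leq i\leq\ell+1$, $m\in\IZ_{\geq0}$, tensored with $\CL_k$. This is the module of \cite[Section 3]{GLO2}, with the twist by $\CL_k$ written explicitly. The trace of $q^{L_0}e^{\sum\lambda_iH_i}$ on it is the sum of the eigenvalues \eqref{eig} over all monomials of degree $n$.

\begin{te}\label{main}
{\rm (Gerasimov, Lebedev, Oblezin)} For all $n,k\in\IZ$ the trace over $\CV_{n,k,\infty}$ converges absolutely, and
\begin{equation}\label{identity}
\Wh(n,k)\,=\,\lim_{d\to\infty}A^{(d)}_{n,k}(\uz,q)\,=\,
\Tr_{\CV_{n,k,\infty}}q^{L_0}e^{\sum\lambda_iH_i}.
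\end{equation}
\end{te}

\noindent{\it Proof}: For $n<0$ all three expressions vanish. Let $n\geq0$. The finite sums \eqref{Psi} and \eqref{Ad} differ only by the factors $1-q^{d+s}$, which tend to $1$. This proves the first equality.

The monomial bases of the spaces $\CV_{n,k,d}$ increase with $d$ and exhaust the monomial basis of $\CV_{n,k,\infty}$. So the $A^{(d)}_{n,k}$ are partial sums of the trace. The corresponding partial sums of absolute values are the same characters evaluated at $|z_i|$ and $|q|$, and they have a finite limit by the first equality. Thus the trace converges absolutely, and the second equality follows. $\Box$

\begin{rem}
Formula \eqref{Ad} also gives the rate of convergence. Its right hand side is a polynomial in $t=q^{d+1}$ with constant term $\Wh(n,k)$. We have
$$
\prod_{s=1}^{r}(1-tq^{s-1})=1-t\,\frac{1-q^r}{1-q}+O(t^2),
\qquad \frac{1-q^r}{(r)_q!}=\frac{1}{(r-1)_q!}\quad(r\geq1).
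$$
Collecting the terms linear in $t$ and using \eqref{Psi}, we get for fixed $n$, $k$, $\uz$, $q$ and $d\to\infty$
$$
\Wh(n,k)-A^{(d)}_{n,k}(\uz,q)\,=\,
\frac{q^{d+1}}{1-q}\,(z_1+\ldots+z_{\ell+1})\,\Wh(n-1,k)+O(|q|^{2d}).
$$
\end{rem}

\begin{rem}
For $k=0$ the right hand side of \eqref{Ad} is Macdonald's polynomial $g_n(\uz;q,t)$ at $t=q^{d+1}$, a multiple of the one-row polynomial $P_{(n)}(\uz;q,t)$, see {\rm\cite[Chapter VI, \S\S2, 4]{M}}. The limit in \eqref{identity} is thus the one-row case of the specialization $t=0$, which relates Macdonald polynomials to $q$-deformed Whittaker functions in {\rm\cite{GLO3}}.
\end{rem}

\end{document}
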